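\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cerny}{\v{C}ern\'y}

\title{The divisor graph of a circular automaton,\\
and subquadratic tests for synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
The standard way to decide whether an automaton with $n$ states is
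synchronizing is to explore its $n^2$ pairs of states, and it is an
open problem whether one can do better. We show that one can for
circular automata. To such an automaton we attach a digraph on the
divisors of $n$, and we express its rank in terms of the prime powers
that cannot be reached from $1$. Over a fixed alphabet, this gives a
deterministic test in time $n^{1+o(1)}$. Within the same expected time
we construct a word of minimal rank, as a straight-line program of
size $n^{o(1)}$. We then give a randomized test in time
$n^{1+o(1)}k(k+t)$ for every automaton in which some letter has $k$
cycles and $t$ states outside them. The problem remains open for
unrestricted automata.

\medskip
\noindent\textbf{R\'esum\'e.}
Pour décider si un automate à $n$ états est synchronisant, on explore
habituellement ses $n^2$ couples d'états, et l'on ignore si l'on peut
faire mieux. Nous montrons que c'est le cas pour les automates
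circulaires. Nous leur associons un graphe orienté sur les diviseurs
de $n$, qui détermine leur rang. À alphabet fixé, il en résulte un test
déterministe en temps $n^{1+o(1)}$, ainsi qu'une construction
probabiliste d'un mot de rang minimal sous forme comprimée. Nous
donnons ensuite un test probabiliste sous-quadratique lorsqu'une
lettre a peu de cycles et peu d'états hors de ces cycles.
\end{abstract}

\section{Introduction}

An automaton is synchronizing if some word sends all its states to the
same state. By an observation of \Cerny~\cite{Cerny}, this happens
exactly when each pair of states is merged by some word. For $n$
states and $m$ letters, a search in the graph of pairs therefore
decides synchronization in time $O(mn^2)$, and a reset word can be
found in time $O(n^3+mn^2)$~\cite{Eppstein}. The input has only $mn$
entries, and whether the quadratic dependence on $n$ is necessary is
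one of the basic algorithmic questions of the subject; it is posed as
an open problem in~\cite[Section~2.6]{Szykula}.

Berlinkov~\cite{Berlinkov} gave a test that runs in linear expected
time on a uniformly random automaton, but it is quadratic in the worst
case. In the other direction, deciding whether one \emph{given} pair
can be merged requires time $n^{2-o(1)}$ under the Strong Exponential
Time Hypothesis~\cite[Section~2.6]{Szykula}. A faster test should thus
avoid finding out which pairs can be merged.

In this paper, we obtain such a test for \emph{circular} automata, in
which one letter permutes the states cyclically. This class contains
the extremal automata of \Cerny. Pin~\cite{Pin} showed that a circular
automaton with a prime number of states is synchronizing as soon as
one of its letters is not a permutation. Dubuc~\cite{Dubuc} proved the
\Cerny{} conjecture for all circular automata, and Zhu~\cite{Zhu}
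recently treated one-cluster automata. These last two results bound
the length of a reset word which is assumed to exist. We are not aware
of an earlier subquadratic test for circular automata with an
arbitrary number of states.

Our approach uses the rational representation of the transition
monoid, as does the proof of Pin's theorem by Arnold and
Steinberg~\cite{AS}. A letter with few cycles leaves room only for
short chains of invariant subspaces. This limits the amount of linear
algebra to be done, however the other letters act. It also marks the
limit of the method: \emph{we do not obtain a subquadratic test for
all automata}.

We now fix our notation and state the results.

\subsection{Automata and their rank}

An \emph{automaton} consists of a set $Q$ of $n$ states and an
alphabet $\Sigma$ of $m$ letters, each acting on the right as a map
$Q\to Q$. We refer to~\cite{Volkov} for background. The \emph{classes}
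of a word $w$ are the nonempty fibers of the map $x\mapsto xw$, and
its \emph{rank} is their number $|Qw|$. The \emph{rank} $r$ of the
automaton is the least rank of a word; the automaton is
\emph{synchronizing} when $r=1$.

We write $\tau(n)$ for the number of divisors of $n$, so that
$\tau(n)=n^{o(1)}$, and $\Phi_d$ for the $d$-th cyclotomic polynomial,
of degree $\varphi(d)$. Running times refer to a random access machine
with words of $O(\log mn)$ bits, and $\Ot$ hides powers of $\log mn$.
We use freely that multiplication, division, extended gcd and
simultaneous reduction of polynomials over a finite field take a
quasi-linear number of field operations~\cite{GG}. Likewise, for two
vectors $f,g$ indexed by $\Z/n\Z$ with integer entries of $O(\log n)$
bits, the \emph{cyclic correlation}
$\bigl(\sum_x f(x)g(x+i)\bigr)_i$ is computed in time $\Ot(n)$.

\subsection{The divisor graph}

An automaton is \emph{circular} if its states can be identified with
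$\Z/n\Z$ in such a way that some letter $a$ acts by $x\mapsto x+1$.
Such a letter is found in linear time. For a letter $b$ and divisors
$e,f$ of $n$, set
\[
 N_b(e,f):=\bigl|\{(x,y)\in Q^2 \mid x\equiv y \bmod e,\quad
                                     xb\equiv yb \bmod f\}\bigr|.
\]

\begin{definition}\label{def.graph}
The \emph{divisor graph} of a circular automaton has the positive
divisors of $n$ as vertices. It has an arc $d\to d'$ if, for some
letter $b$,
\begin{equation}\label{eq.arc}
 g_b(d,d'):=\sum_{e\mid d}\ \sum_{f\mid d'}
 \mu(d/e)\,\mu(d'/f)\,ef\,N_b(e,f)\ \ne\ 0,
\end{equation}
where $\mu$ is the M\"obius function. We denote by $R$ the set of
vertices reachable from $1$, including $1$ itself.
\end{definition}

\begin{theorem}\label{thm.rank}
The rank of a circular automaton is
\[
 r=\prod_{p^j\mid n,\ \ p^j\notin R} p,
\]
where $p$ is prime and $j\geq1$. It can be computed deterministically
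in time $O(mn\,\tau(n)^2)=m\,n^{1+o(1)}$.
\end{theorem}

A shortest reset word of a circular automaton may have length
$(n-1)^2$, so it cannot always be written out in subquadratic time. We
use instead a \emph{straight-line program}: a list of words, each of
which is a letter, the empty word, or the concatenation of two earlier
ones. Its \emph{size} is the length of the list.

\begin{theorem}\label{thm.word}
Every circular automaton has a word of minimal rank given by a
straight-line program of size $O(\tau(n)\log n+\log^3 n)$. Such a
program can be found, without error, in expected time
$\Ot(mn\,\tau(n)^2)$.
\end{theorem}

\subsection{Letters with few cycles}

Let now $a$ be a letter of an arbitrary automaton. Suppose that it has
$k$ cycles, of lengths $\ell_1,\dots,\ell_k$, fixed points included,
and that $t$ states lie outside these cycles. Set
\begin{equation}\label{eq.c}
 c:=t+\tau(\ell_1)+\dots+\tau(\ell_k)\ \leq\ t+k\,n^{o(1)}.
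\end{equation}
This is the number of irreducible factors over $\Q$, with
multiplicity, of the characteristic polynomial of $a$. Note that
$k+t\leq c\leq n$.

\begin{theorem}\label{thm.cycles}
Synchronization can be tested by a randomized algorithm in time
$\Ot(mnkc)$. The algorithm rejects every non-synchronizing automaton,
and accepts every synchronizing one with probability at least $2/3$.
\end{theorem}

\begin{corollary}
Fix the alphabet and $\varepsilon>0$. Synchronization has a randomized
test running in time
\begin{itemize}
\item $n^{1+o(1)}$, if some letter has $k+t=n^{o(1)}$;
\item $n^{2-2\varepsilon+o(1)}$, if some letter is a permutation with
  at most $n^{1/2-\varepsilon}$ cycles;
\item $n^{2-\varepsilon+o(1)}$, if some letter has a single cycle and
  at most $n^{1-\varepsilon}$ states outside it.
\end{itemize}
\end{corollary}

A uniformly random permutation has $O(\log n)$ cycles with high
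probability. The first bound therefore applies when one letter is a
random permutation, even if all the others are chosen afterwards by an
adversary. One may also take for $a$ any word whose action is known,
since adding it to the alphabet does not change the rank.

\subsection{Outline}

In Section~\ref{sec.module}, we recall how the rank is reflected in
one invariant subspace $U$ of the linear representation.

In Section~\ref{sec.graph}, we identify $U$ for a circular automaton
in terms of the divisor graph, and derive Theorem~\ref{thm.rank}.

In Section~\ref{sec.word}, we prove Theorem~\ref{thm.word}. Linear
algebra only shows that a class can be enlarged by one state, and the
main step is a squaring lemma which turns this into growth by a
constant factor.

In Section~\ref{sec.cycles}, we prove Theorem~\ref{thm.cycles}. There
the subspace $U$ is no longer described by a set of divisors, and we
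sample random vectors from it instead.

\section{The module of minimal images}\label{sec.module}

In this section, the automaton is \emph{strongly connected}: any state
can be sent to any other. The proposition below is a form of
Friedman's weight argument~\cite{Friedman} and of the algebraic
criterion of Berlinkov and Szyku{\l}a~\cite{BS}. We include its short
proof.

Let $V=\Q^Q$, with basis $(\delta_x)_{x\in Q}$ and the standard scalar
product. Words act on $V$ by $\delta_xw=\delta_{xw}$. We write $\one_S$
for the indicator vector of $S\subseteq Q$, and $\sigma(v)$ for the sum
of the coordinates of $v$; thus $\sigma(vw)=\sigma(v)$. A
\emph{submodule} is a subspace stable under all letters.

\begin{definition}
A \emph{minimal image} is a set $Qw$, where $w$ has rank $r$. A
\emph{full class} is a class of such a word. We denote by $U$ the span
of the vectors $\one_I$, for $I$ a minimal image.
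\end{definition}

\begin{proposition}\label{prop.U}
The space $U$ is a submodule, and for every full class $K$,
\begin{equation}\label{eq.sum}
 \langle v,\one_K\rangle=\sigma(v)/r\qquad\text{for all }v\in U.
\end{equation}
If $r>1$, then $U$ contains no basis vector $\delta_x$. If $r=1$, then
$V$ is generated, as a module, by any vector $z$ with $\sigma(z)\ne0$.
\end{proposition}

\begin{proof}
Let $I$ be a minimal image. By minimality of $r$, every word $w$ is
injective on $I$, and $Iw$ is again a minimal image. Hence
$\one_Iw=\one_{Iw}\in U$. If $w$ has rank $r$, the $r$ elements of $I$
lie in distinct classes of $w$, so each class contains exactly one of
them. This gives~\eqref{eq.sum} for $v=\one_I$, and then for all
$v\in U$ by linearity.

If $\delta_x\in U$, then~\eqref{eq.sum} shows that $1/r$ is an integer.
If $r=1$, then by strong connectivity there is for each $x$ a word $w$
with $Qw=\{x\}$, and $zw=\sigma(z)\delta_x$.
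\end{proof}

\section{The rank of a circular automaton}\label{sec.graph}

We now assume that the automaton is circular, hence strongly
connected. In Section~\ref{ss.arcs} we give the meaning of the arcs of
the divisor graph, and in Section~\ref{ss.rank} we read off the rank.

\subsection{Cyclotomic components}\label{ss.arcs}

Identify $V$ with $\Q[X]/(X^n-1)$ by $\delta_x\mapsto X^x$, so that $a$
acts as multiplication by $X$. There is an orthogonal decomposition
\[
 V=\bigoplus_{d\mid n}V_d,\qquad V_d:=\ker\Phi_d(a).
\]
The $V_d$ are simple and pairwise non-isomorphic $\Q[a]$-modules, so
each subspace stable under $a$ is a sum of some of them. Let $P_d$ be
the orthogonal projection onto $V_d$. Then $vP_d=0$ if and only if
$\Phi_d$ divides the polynomial $v$. Let $M_b$ be the matrix of the
letter $b$, and $\|\cdot\|$ the Frobenius norm.

\begin{lemma}\label{lem.arcs}
We have $g_b(d,d')=n^2\,\|P_dM_bP_{d'}\|^2$. In particular, $d\to d'$
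is an arc if and only if, for some letter $b$, the space $V_d\,b$ has a
nonzero projection onto $V_{d'}$.
\end{lemma}

\begin{proof}
For $e\mid n$, the operator $E_e:=\sum_{d\mid e}P_d$ is the orthogonal
projection onto the vectors fixed by $a^e$. Its entry $(x,y)$ is $e/n$
if $x\equiv y\bmod e$, and $0$ otherwise. Therefore
\[
 \|E_eM_bE_f\|^2=\operatorname{tr}(E_eM_bE_fM_b^{\mathsf T})
 =\sum_{x,y}E_e(x,y)\,E_f(yb,xb)=\frac{ef}{n^2}\,N_b(e,f).
\]
By orthogonality, the left-hand side is also
$\sum_{d\mid e}\sum_{d'\mid f}\|P_dM_bP_{d'}\|^2$. We conclude by
M\"obius inversion in both variables.
\end{proof}

\begin{proposition}\label{prop.circ}
Every full class has $n/r$ elements, and $U=\bigoplus_{d\in R}V_d$.
\end{proposition}

\begin{proof}
The $n$ rotations of a vector $\one_I$ add up to $r\one_Q$, so
$\one_Q\in U$. By~\eqref{eq.sum}, each full class has $n/r$ elements.
It follows that $\one_Qw=(n/r)\one_{Qw}$ for every word $w$ of rank
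$r$. Hence $U$ is the smallest submodule containing $V_1=\Q\one_Q$. By
Lemma~\ref{lem.arcs}, the submodules are the sums
$\bigoplus_{d\in S}V_d$ such that no arc leaves $S$.
\end{proof}

\subsection{Reachable prime powers}\label{ss.rank}

The divisibility argument in the next proof is the one used by Coven
and Meyerowitz~\cite{CM} for tilings of the integers.

\begin{proof}[Proof of Theorem~\ref{thm.rank}]
Let $\rho$ be the product in the statement. Recall that
$\Phi_{p^j}(1)=p$, and that the product of these values over all prime
powers $p^j>1$ dividing $n$ is $n$. Choose a minimal image $I$ and a
full class $K$, and view $\one_I$ and $\one_K$ as polynomials in
$\Z[X]$.

If $p^j\notin R$, then $\Phi_{p^j}$ divides $\one_I$, by
Proposition~\ref{prop.circ}. These polynomials are monic and pairwise
coprime over $\Q$, so their product divides $\one_I$ in $\Z[X]$.
Evaluating at $1$ gives $\rho\mid r$.

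If $p^j\in R$, then $V_{p^j}\subseteq U$. As $\sigma$ vanishes on
$V_{p^j}$, equation~\eqref{eq.sum} shows that $\one_K$ is orthogonal to
$V_{p^j}$. So $\Phi_{p^j}$ divides $\one_K$. Evaluating at $1$ as
before, we find that $n/\rho$ divides $|K|=n/r$. Hence $r=\rho$.

To compute $N_b(e,f)$, sort the $n$ pairs $(x\bmod e,\ xb\bmod f)$ by
radix sort, and add the squares of their multiplicities. Over all $b$,
$e$ and $f$, this takes time $O(mn\tau(n)^2)$. The
sums~\eqref{eq.arc}, taken one variable at a time, cost
$O(m\tau(n)^3)$, and all the integers involved have $O(\log n)$ bits.
A search from the vertex $1$ then gives $R$.
\end{proof}

\begin{corollary}
A circular automaton is synchronizing if and only if every prime power
dividing $n$ is reachable in its divisor graph. In that case, every
divisor of $n$ is reachable.
\end{corollary}

\begin{proof}
The first claim is the case $r=1$ of Theorem~\ref{thm.rank}. The
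second holds because then $U=V$.
\end{proof}

\begin{example}
Let $n$ be prime. There is an arc $1\to n$ exactly when
$\one_Qb\ne\one_Q$ for some $b$, that is, when some letter is not a
permutation. We recover Pin's theorem.
\end{example}

\begin{example}
In the \Cerny{} automaton, the second letter $b$ sends $0$ to $1$ and
fixes the other states. Thus $\one_Qb=\one_Q+X-1$, and there is an arc
from $1$ to every divisor of $n$.
\end{example}

\begin{example}
Let $n=4$, so that $V_2$ is spanned by $v=(1,-1,1,-1)$. Consider as
second letter either $b:x\mapsto2x$ or
$b':x\mapsto2\lfloor x/2\rfloor$. Both send $\one_Q$ to $\one_Q+v$, so
in both cases $1\to2$ is an arc and $1\to4$ is not. However,
$vb=(2,0,-2,0)\in V_4$, whereas $vb'=0$. The first automaton is
synchronizing. The second has $R=\{1,2\}$ and rank $2$.
\end{example}

\section{Words of minimal rank}\label{sec.word}

In this section, the automaton is still circular, and its rank and
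divisor graph have been computed. We construct in
Section~\ref{ss.extend} a small stock of words which suffices to
enlarge any class that is not yet full. We prove the squaring lemma in
Section~\ref{ss.square}, and combine the two in
Section~\ref{ss.construct}.

Each word that we build is stored both as a straight-line program and
as a table of its action. A concatenation thus costs time $O(n)$, and
a power $a^i$ with $0\leq i<n$ adds $O(\log n)$ entries to the program.

For a word $w$, let $\nu_w:=\one_Qw$; its nonzero coordinates are the
sizes of the classes of $w$. Let $s(w)$ be the largest of them. Every
class of $wu$ is a union of classes of $w$. Taking $u$ of rank $r$, we
see that $s(w)\leq n/r$.

\subsection{Enlarging one class}\label{ss.extend}

\begin{lemma}\label{lem.stock}
In expected time $\Ot(n\tau(n)^2)$, one can find words
$(u_d)_{d\in R}$ such that the rotations of the vectors $\nu_{u_d}$
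span $U$. They are given by one straight-line program of size
$O(\tau(n)\log n)$.
\end{lemma}

\begin{proof}
All the vectors $\nu_u$ lie in $U$, so it is enough to arrange that
$\nu_{u_d}P_d\ne0$. Let $u_1$ be empty, and follow a spanning tree of
$R$ directed away from $1$. Suppose that $u_d$ is known and that
$d\to d'$ is an arc of the tree, with $g_b(d,d')\ne0$.

The rotations of $z:=\nu_{u_d}$ span a space containing $V_d$. So
$za^ibP_{d'}\ne0$ for some $i$. Choose $\xi\in\{0,1\}^Q$ uniformly at
random, and compute the integer vector
\[
 \psi:=n\,\xi P_{d'}=\sum_{f\mid d'}\mu(d'/f)\,n\,\xi E_f
\]
in time $O(n\tau(n))$. The numbers
\[
 \langle za^ib,\psi\rangle=\sum_xz(x)\,\psi\bigl((x+i)b\bigr)
 \qquad(0\leq i<n)
\]
form one cyclic correlation. With probability at least $1/2$, one of
them is nonzero. Repeat until such an $i$ is found, and set
$u_{d'}:=u_da^ib$.
\end{proof}

The next step is the usual averaging argument for extending a subset
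(see~\cite{Dubuc,Volkov}).

\begin{lemma}\label{lem.extend}
If $s(w)<n/r$, one can find in time $\Ot(n\tau(n))$ a divisor $d\in R$
and exponents $i,j$ such that $s(wa^iu_da^jw)>s(w)$.
\end{lemma}

\begin{proof}
Let $K$ be a largest class of $w$. For each $d$, the average over $j$
of $\langle\nu_{u_d}a^j,\one_K\rangle$ is $|K|$. If all these numbers
were equal to $|K|$, we would have
$\langle v,\one_K\rangle=\sigma(v)|K|/n$ throughout $U$. For a minimal
image $I$, this would give $|I\cap K|=r|K|/n$, which lies strictly
between $0$ and $1$. So one of the numbers exceeds $|K|$, and it is
found with $|R|$ correlations.

For these $d$ and $j$, the preimage $K'$ of $K$ under $u_da^j$ has more
elements than $K$. The average over $i$ of
$\langle\nu_wa^i,\one_{K'}\rangle$ is $|K'|$, so one more correlation
gives an $i$ for which it is at least $|K'|$. This scalar product is
the size of a class of $wa^iu_da^jw$.
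\end{proof}

\subsection{The squaring lemma}\label{ss.square}

Fix a real threshold $\theta>0$, and call a class \emph{heavy} if its
size exceeds $\theta$. Define the \emph{excess}
\[
 \operatorname{ex}_\theta(w):=\sum_y(\nu_w(y)-\theta)_+,
\]
where $x_+=\max(x,0)$. Let $\eta_\theta(w)$ be the proportion of states
which lie in no heavy class of $w$. If $w$ has $h$ heavy classes, then
\begin{equation}\label{eq.heavy}
 (1-\eta_\theta(w))\,n=\operatorname{ex}_\theta(w)+\theta h.
\end{equation}

\begin{lemma}\label{lem.square}
There is an exponent $i$, found with one cyclic correlation, such that
\[
 \operatorname{ex}_\theta(wa^iw)\ \geq\
 \bigl(1+\eta_\theta(w)\bigr)\operatorname{ex}_\theta(w).
\]
\end{lemma}

\begin{proof}
Write $E=\operatorname{ex}_\theta(w)$ and $\eta=\eta_\theta(w)$. Split
$\nu_w=\nu'+\nu''$ with $\nu'(x)=\min(\nu_w(x),\theta)$, so that
$\sigma(\nu'')=E$ and $\sigma(\nu')=n-E$. Let $\lambda'$ and
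$\lambda''$ be the images of $\nu'$ and $\nu''$ under $a^iw$. If
$\lambda''(y)>0$, then $\lambda'(y)\geq\theta$. Hence
\[
 \operatorname{ex}_\theta(wa^iw)
 =\sum_y\bigl(\lambda'(y)+\lambda''(y)-\theta\bigr)_+
 =E+\sum_y(\lambda'(y)-\theta)_+.
\]
Let $H$ be the union of the $h$ heavy classes of $w$. Keeping only the
$h$ terms with $y\in Hw$, we obtain
\[
 \operatorname{ex}_\theta(wa^iw)\ \geq\
 E+\langle\nu'a^i,\one_H\rangle-\theta h.
\]
Choose $i$ maximizing the scalar product. It is then at least its
average, which by~\eqref{eq.heavy} equals
\[
 (n-E)\,|H|/n=|H|-(1-\eta)E=\theta h+\eta E.\qedhere
\]
\end{proof}

We call the replacement of $w$ by this word $wa^iw$ a
\emph{$\theta$-squaring}. Our thresholds will be multiples of $1/10$,
so the correlation is computed exactly.

\subsection{The construction}\label{ss.construct}

\begin{proof}[Proof of Theorem~\ref{thm.word}]
Start with the empty word $w$, and proceed in stages. In each stage,
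$s$ denotes the value of $s(w)$ at the beginning of the stage. A stage
has three steps.

\smallskip
\emph{Step 1.} Take $\theta=9s/10$, and apply $\theta$-squarings as
long as $\eta_\theta(w)>1/2$. The excess is initially at least $1/10$,
is multiplied by at least $3/2$ each time, and never exceeds $n$. So
there are $O(\log n)$ squarings. Afterwards, at least $n/2$ states lie
in classes of size more than $9s/10$.

\smallskip
\emph{Step 2.} Take $\theta=3s/5$, and apply $\theta$-squarings as long
as $\eta_\theta(w)>0$ and $s(w)\leq6s/5$. Each of the classes just
obtained contributes at least a third of its size to the new excess.
So this excess is at least $n/6$, and by Lemma~\ref{lem.square} it
remains so.

Consider a squaring after which $s(w)\leq6s/5$ still holds. It has not
merged two heavy classes, so the number of heavy classes has not
decreased. The excess has increased by at least $\eta n/6$, where
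$\eta$ is the value of $\eta_\theta(w)$ before the squaring.
By~\eqref{eq.heavy}, the new value is at most $5\eta/6$. As it is a
multiple of $1/n$, this step also ends after $O(\log n)$ squarings.

\smallskip
\emph{Step 3.} If $s(w)>6s/5$, end the stage. Otherwise all classes of
$w$ have size more than $3s/5$, and there are two cases.
\begin{itemize}
\item If $s(w)<n/r$, replace $w$ by the word of
  Lemma~\ref{lem.extend}, and end the stage. The largest class of the
  new word is a union of at least two classes of the old one, so its
  size exceeds $6s/5$.
\item If $s(w)=n/r$, output $w$. Any two of its classes have total
  size more than $6s/5\geq n/r$, so no further word can merge them.
  Hence $w$ has rank $r$.
\end{itemize}

Every stage but the last multiplies $s(w)$ by more than $6/5$. There
are thus $O(\log n)$ stages, with $O(\log^2n)$ squarings and
$O(\log n)$ uses of Lemma~\ref{lem.extend} in all. Each of these adds
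$O(\log n)$ entries to the program. Together with
Theorem~\ref{thm.rank} and Lemma~\ref{lem.stock}, this gives the stated
size and time.
\end{proof}

The word itself has length $n^{O(\log n)}$; it is its description that
is short.

\section{Automata with a letter with few cycles}\label{sec.cycles}

This section proves Theorem~\ref{thm.cycles}. By
Proposition~\ref{prop.U}, it suffices to find a vector $z\in U$ with
$\sigma(z)\ne0$, and to test whether the submodule it generates
contains a basis vector. We find $z$ in Section~\ref{ss.start}, bound
the number of steps needed to generate this submodule in
Section~\ref{ss.depth}, and describe the test in Section~\ref{ss.test}.

An automaton is synchronizing if and only if it has a unique terminal
strongly connected component, and this component is synchronizing.
Indeed, if there is only one, the states can be sent into it one after
another. The components are found in time $O(mn)$, and restricting to
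a terminal one increases none of $k$, $t$ and $c$. We therefore assume
that the automaton is strongly connected.

Let $C_1,\dots,C_k$ be the cycles of $a$. The \emph{basin} of $C_j$ is
the set of states sent into $C_j$ by $a^t$; the basins partition $Q$.
Let $V_C$ be the span of the $\delta_x$ for $x$ on a cycle. Choosing an
origin on each cycle identifies
\begin{equation}\label{eq.VC}
 V_C=\bigoplus_{i=1}^k\Q[X]/(X^{\ell_i}-1),
\end{equation}
with $a$ acting as $X$. We have $V=V_C\oplus\ker a^t$, and the second
summand has dimension $t$.

\subsection{A starting vector}\label{ss.start}

Let $S:=1+\sum_{b\in\Sigma}b$, as an operator on $V$. Let $N_{ij}$ be
the sum of the coordinates of $\one_{C_i}S^{t+1}$ over the basin of
$C_j$. Then $\sum_jN_{ij}=\ell_i(m+1)^{t+1}$.

The digraph on $\{1,\dots,k\}$ with arc weights $N_{ij}$ is strongly
connected. To see this, take a shortest path of the automaton from one
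cycle to another, and cut it at the states lying on cycles; each piece
has length at most $t+1$. Let
\[
 \Lambda:=\operatorname{diag}\Bigl(\sum\nolimits_jN_{ij}\Bigr)_i-N
\]
be the Laplacian of this digraph, and $\alpha_i$ its principal minor
obtained by deleting row and column $i$. By the matrix-tree theorem,
the $\alpha_i$ are positive integers, and $\alpha=(\alpha_i)$ spans the
left kernel of $\Lambda$.

\begin{lemma}\label{lem.z}
The vector $z:=\sum_i\alpha_i\one_{C_i}$ lies in $U$.
\end{lemma}

\begin{proof}
Let $L$ be a common multiple of the $\ell_i$. The operator
$A:=L^{-1}\sum_{i=0}^{L-1}a^{t+i}$ sends $\delta_x$ to
$\one_{C_j}/\ell_j$ whenever $x$ is in the basin of $C_j$. The operator
$T:=(m+1)^{-t-1}S^{t+1}A$ is a convex combination of words, so it is
stochastic and preserves $U$. For a minimal image $I$, the Ces\`aro
limit of the vectors $\one_IT^i$ is a fixed vector of $T$ with sum $r$,
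lying in $U\otimes\mathbb R$.

Every fixed vector of $T$ has the form $\sum_i\beta_i\one_{C_i}$, and
the equation expressing that it is fixed is $\beta\Lambda=0$. So the
limit is a nonzero multiple of $z$.
\end{proof}

\subsection{Short chains of submodules}\label{ss.depth}

Let $\X$ be the space of operators spanned by
\begin{equation}\label{eq.gens}
 1,\qquad b\quad(b\in\Sigma),\qquad a^{t+i}\quad(0\leq i<n).
\end{equation}
Products of subspaces below denote linear spans of products.

\begin{lemma}\label{lem.depth}
The submodule generated by $z$ is $z\X^{2c}$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $\X$ contains the algebra
$\B:=\Q+a^t\Q[a]$. This algebra acts on $\ker a^t$ by scalars. On
$V_C$, where $a$ has finite order, it induces all of $\Q[a]$.
By~\eqref{eq.VC} and~\eqref{eq.c}, the $\B$-module $V$ thus has length
$c$.

Set $T_0:=z\B$ and $T_{j+1}:=T_j\X\B$. This is an increasing sequence
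of nonzero $\B$-modules, which is constant as soon as two consecutive
terms agree. Hence $T_{c-1}=T_c$, so $T_{c-1}$ is stable under every
letter. Finally, $T_{c-1}\subseteq z\X^{2c-1}\subseteq z\X^{2c}$, and
the last space is contained in the submodule generated by $z$.
\end{proof}

\subsection{The test}\label{ss.test}

As in the randomized equivalence tests for weighted
automata~\cite{KMOWW}, we use a fresh random combination of operators
at each step. For $1\leq h\leq k$, let
\[
 v_h:=z\,Y_{h,1}\cdots Y_{h,2c}\,a^t\ \in\ U\cap V_C,
\]
where each $Y_{h,j}$ is a linear combination of the
operators~\eqref{eq.gens}. All the coefficients are independent uniform
integers in $\{1,\dots,20n^3\}$.

For each $d$ dividing some $\ell_i$, let $k_d$ be the number of such
indices $i$. Note that
\begin{equation}\label{eq.dim}
 \sum_dk_d\,\varphi(d)=\dim V_C\leq n.
\end{equation}
Let $G_d$ be the $k_d\times k_d$ matrix over $\Z[X]/(\Phi_d)$ with rows
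indexed by $1\leq h\leq k_d$ and columns by the $i$ with $d\mid\ell_i$.
Its entry $(h,i)$ is the $i$-th component of $v_h$ in~\eqref{eq.VC},
reduced modulo $\Phi_d$.

Choose independently a random prime $p\leq(2mn)^\kappa$, where $\kappa$
is a large enough constant. The algorithm performs all its
computations modulo $p$. It \emph{accepts} if $p\nmid\alpha_k$ and, for
every $d$, all leading principal minors of $G_d$ are units in
$\F_p[X]/(\Phi_d)$. Otherwise it \emph{rejects}.

\begin{proof}[Proof of Theorem~\ref{thm.cycles}]
\emph{Soundness.} Suppose that the algorithm accepts. Then each
$\det G_d$ is nonzero in the field $F_d:=\Q[X]/(\Phi_d)$. As a
$\Q[a]$-module, $V_C$ is $\bigoplus_dF_d^{k_d}$, and the projections
onto these summands are polynomials in $a$. So the $v_h$ generate $V_C$
over $\Q[a]$. It follows that $V_C\subseteq U$, and $r=1$ by
Proposition~\ref{prop.U}.

\smallskip
\emph{Completeness.} Suppose that $r=1$, and regard the coefficients of
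the $Y_{h,j}$ as indeterminates for the moment. Setting them to $0$ or
$1$, we can make each $v_h$, independently of the others, equal to
$zw_1\cdots w_{2c}a^t$ for any operators $w_1,\dots,w_{2c}$
from~\eqref{eq.gens}. By Proposition~\ref{prop.U} and
Lemma~\ref{lem.depth}, these vectors span $Va^t=V_C$. Their projections
onto the first $h$ columns of $G_d$ therefore span $F_d^h$, and some
$h$ of these projections are independent over $F_d$. So every leading
principal minor of $G_d$ is a nonzero polynomial, of degree at most
$2ck$.

Let $D$ be the product of $\alpha_k$ and of the norms, from $F_d$ to
$\Q$, of all these minors for all $d$. It is a nonzero polynomial with
integer coefficients. By~\eqref{eq.dim}, its degree is at most
$2ckn\leq2n^3$. By the Schwartz--Zippel lemma~\cite{Schwartz}, its
value at the chosen integers is nonzero with probability at least
$9/10$.

The integers $\alpha_i$ and the coordinates of the $v_h$ have
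$(mn)^{O(1)}$ bits. Bounding each complex conjugate of each minor shows
that the same is true of the value of $D$. A nonzero value thus has
$(mn)^{O(1)}$ prime divisors, and for large $\kappa$ it is prime to $p$
with probability at least $9/10$. In that case $p\nmid\alpha_k$, and
each minor has a norm prime to $p$, hence is a unit modulo $p$. The
algorithm then accepts. The remaining margin allows us to bound the
time spent in drawing $p$, and to reject if no prime has been found.

\smallskip
\emph{Running time.} The matrix $N$ is computed with $O(k(t+1)mn)$
operations in $\F_p$. Gaussian elimination gives $\alpha_k$ and, if it
is nonzero modulo $p$, the whole vector $\alpha$, with $O(k^3)$
operations.

The action of $a^t$ is tabulated once. To apply an operator $Y_{h,j}$
to a vector, we first apply the identity and the letters, with $O(mn)$
operations. The remaining term has the form $a^tq(a)$ with $\deg q<n$.
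For this term we apply the table of $a^t$, reduce $q$ simultaneously
modulo all the $X^{\ell_i}-1$, and multiply on each cycle. Since
$\sum\ell_i\leq n$, this takes time $\Ot(n)$. The $k$ vectors $v_h$ are
thus obtained in time $\Ot(mnkc)$.

The required polynomials $\Phi_d$ are computed in time $\Ot(nc)$ from
the formula $\Phi_d=\prod_{e\mid d}(X^e-1)^{\mu(d/e)}$. Simultaneous
reduction then gives the entries of all the $G_d$ in time $\Ot(kn)$.
Finally, the leading principal minors of $G_d$ are all units exactly
when Gaussian elimination without row exchanges meets only invertible
pivots. This is checked in time $\Ot(k_d^3\varphi(d))$, for a total of
$\Ot(k^2n)$ by~\eqref{eq.dim}. As $k+t\leq c\leq n$, all these costs are
$\Ot(mnkc)$.
\end{proof}

When every letter has many cycles, or many states outside its cycles,
the number $c$ can be of order $n$, and Lemma~\ref{lem.depth} gives no
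saving. Whether such automata admit a subquadratic test remains open.

\end{document}
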